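\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ent}{\mathsf S}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\var}{\varepsilon}
\newcommand{\bpi}{\boldsymbol\pi}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\capa}{cap}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Entanglement entropy and continuous symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

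\begin{abstract}
Metlitski and Grover predicted that the spontaneous breaking of a continuous
symmetry contributes a universal logarithm to the entanglement entropy of the
symmetric ground state. We establish this contribution for the spin-$s$
Heisenberg antiferromagnet on $\bZ^d$, for $d\ge2$ and $(d,s)\neq(2,\frac12)$.
In every finite region $A$, the von Neumann entropy of a rotation invariant
ground state exceeds that of the corresponding N\'eel state by
$\log(s\capa A)+O(1)$, where $\capa$ is the capacity associated to
$(-\Delta)^{1/2}$ and the error is bounded in terms of $d$ alone. For a cube of
side $\ell$ this is the predicted $\log(s\ell^{d-1})$. We prove a version for
the singlet ground state on a torus, and we determine the entropy of the tower
of states in its entanglement spectrum, including a $\log\log$ term. We also
obtain the law $\frac12\dim(G/K)\log|A|$ for the entanglement asymmetry of all
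translation invariant states with summable correlations.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}\label{s0}

The ground state of a finite Heisenberg antiferromagnet is invariant under spin
rotations, even when the infinite system is ordered. Since the work of Anderson
\cite{An}, it is understood as a superposition of N\'eel states pointing in all
directions. Song, Laflorencie, Rachel and Le Hur \cite{SLRL} and Kallin,
Hastings, Melko and Singh \cite{KHMS} found numerically that its entanglement
entropy has an additive logarithmic correction to the area law.

Metlitski and Grover \cite{MG} explained this correction within the non-linear
$\sigma$-model. For a region of size $\ell$ in dimension $d$, they predicted,
besides local terms coming from the boundary and its corners, the term
\begin{equation}\label{MG}
\frac{N_G}{2}\log\Big(\frac{\rho_s}{c}\,\ell^{d-1}\Big).
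\end{equation}
Here $N_G$ is the number of Goldstone modes, $\rho_s$ is the stiffness and $c$
is the spin wave velocity. For the antiferromagnet $N_G=2$, and spin wave theory
gives a ratio $\rho_s/c$ of the order of the spin $s$. The prediction has been
tested by quantum Monte Carlo methods, for instance in \cite{KHIM},
\cite{LPAL}.

To separate \eqref{MG} from the local terms, one subtracts the entropy of the
symmetry breaking state from that of its average over the group. This
difference is known as the asymmetry \cite{VAWJ}, \cite{GMS} or entanglement
asymmetry \cite{AMC}. It has been studied in the effective theory of Goldstone
fields by Casini, Huerta, Mag\'an and Pontello \cite{CHMP} and by Benini,
Garc\'ia-Valdecasas and Vitouladitis \cite{BGV}, who find that it isolates the
logarithm. To our knowledge, \eqref{MG} has not been derived rigorously from
the Heisenberg Hamiltonian. Long range order does not suffice for this:
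averaging a product N\'eel state gives $d\log\ell$ instead of $(d-1)\log\ell$
(cf. \cite{KHMS}, \cite{MG}).

In this paper we prove that this difference is given by \eqref{MG} up to a
bounded error, and we find the formula for regions of arbitrary shape.

Let $d\geq2$ and $s\in\{\frac12,1,\frac32,\dots\}$. Each site $x$ of $\bZ^d$,
or of the torus $\bT_L=(\bZ/L\bZ)^d$ with $L\ge4$ even, carries spin-$s$
operators $S_x=(S^1_x,S^2_x,S^3_x)$. Set
\begin{equation}\label{H}
H_L=\sum_{\{x,y\}}S_x\cdot S_y,\qquad N_x=(-1)^xS_x,
\end{equation}
where each edge of $\bT_L$ is counted once and $(-1)^x=(-1)^{x_1+\dots+x_d}$.
Let $E_L$ be the lowest eigenvalue of $H_L$. By \cite{LM} it is simple, and its
unit eigenvector $\psi_L$ is $SU(2)$-invariant. We denote by $e_1,\dots,e_d$
the lattice unit vectors.

By a \emph{ground state} on $\bZ^d$ we mean a state which is invariant under
the even translations and has the least possible energy per site,
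$\lim L^{-d}E_L$. The limit points of the states $\psi_L$ are examples. Every
ground state is a mixture of ergodic ones. The staggered magnetization of an
ergodic ground state $\omega$ is
\[
m(\omega)=\tfrac12\,\omega(N_0+N_{e_1})\in\bR^3 .
\]
For $\theta>0$, a \emph{$\theta$-N\'eel state} is a mixture of ergodic ground
states with $m=(0,0,|m|)$ and $|m|\geq\theta s$, which is invariant under the
rotations about the third axis. We write $\bar\nu$ for the average of a state
$\nu$ over $SU(2)$, and $\Ent_A(\nu)$ for the von Neumann entropy of its
restriction to a finite set $A$.

Let $\Delta$ be the lattice Laplacian. For $A\subset\bZ^d$ finite and
non-empty, set
\begin{equation}\label{cap}
\mE(u)=\langle u,(-\Delta)^{1/2}u\rangle,\qquad
\capa(A)=\inf\{\mE(u):\ u=1\text{ on }A\},
\end{equation}
where $u$ runs over the real functions of finite support.

Our first main result is the following.

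\begin{thm}\label{tA}
{\rm i)} For $d\ge2$ and $\theta>0$ there exists $C=C(d,\theta)$ such that for
every spin $s$, every $\theta$-N\'eel state $\nu$ and every finite non-empty
$A\subset\bZ^d$,
\begin{equation}\label{eA}
\big|\,\Ent_A(\bar\nu)-\Ent_A(\nu)-\log\big(s\capa(A)\big)\big|\leq C .
\end{equation}

{\rm ii)} If $(d,s)\neq(2,\frac12)$, then every $SU(2)$-invariant ground state
is equal to $\bar\nu$ for a $\frac13$-N\'eel state $\nu$. In particular this
holds for every limit point of the states $\psi_L$.
\end{thm}

\begin{rem}\label{rA}
i) For the cube $\Lambda_\ell=\{0,\dots,\ell-1\}^d$ one has
$\capa(\Lambda_\ell)\asymp\ell^{d-1}$. Thus
\[
\Ent_{\Lambda_\ell}(\bar\nu)=\Ent_{\Lambda_\ell}(\nu)+\log(s\,\ell^{d-1})+O(1),
\]
uniformly in $\ell$ and $s$, in agreement with \eqref{MG}.

ii) For a segment of length $\ell$ in $\bZ^2$ (line shaped regions were used in
\cite{LPAL}), the difference is $\log(s\ell)-\log\log\ell+O(1)$.

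iii) For $(d,s)=(2,\frac12)$, long range order is obtained by a bootstrap
method in the recent preprint \cite{CWNSK}. Long range order gives an ergodic
ground state with $m\ne0$, hence a $\theta$-N\'eel state for some $\theta>0$,
and \eqref{eA} applies to it. None of our proofs uses \cite{CWNSK}.
\end{rem}

We now turn to the torus. There one can break the symmetry of $\psi_L$, without
acting on $A$, by measuring the N\'eel direction in another region $B$. A
\emph{direction measurement} in $B$ is a family of operators $F_n\ge0$,
$n\in\bS^2$, supported in $B$, such that
\[
\int_{\bS^2}F_n\,dn=1,\qquad U_gF_nU_g^*=F_{gn}\quad\text{for }g\in SU(2).
\]
Here $dn$ is the uniform probability measure and $U_g$ rotates the spins. The
outcome $n$ leaves the system in the unit vector $\psi^F_n=F_n^{1/2}\psi_L$.
The entropy $\Ent_A(\psi^F_n)$ does not depend on $n$.

We call two non-empty disjoint sets $A,B\subset\bT_L$ \emph{separated} if no
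edge parallel to $e_1$ joins them. Set
\[
\capa(A,B)=\min\{\mE(u):\ u:\bT_L\to\bR,\ u=1\text{ on }A,\ u=0\text{ on }B\}.
\]

\begin{thm}\label{tB}
Assume $(d,s)\ne(2,\frac12)$. There exist $C=C(d)$ and $L_0=L_0(d,s)$ such that
for $L\geq L_0$ and all separated $A,B\subset\bT_L$,
\begin{equation}\label{eB}
\Big|\sup_F\big(\Ent_A(\psi_L)-\Ent_A(\psi^F_n)\big)
-\log\big(s\capa(A,B)\big)\Big|\le C,
\end{equation}
where $F$ runs over the direction measurements in $B$.
\end{thm}

Take for $A$ the half torus $A_L=\{0\le x_d<L/2\}$, a cylindrical region as in
\cite{MG}, and for $B$ the slab $\{5L/8\leq x_d<7L/8\}$. Then
$\capa(A,B)\asymp L^{d-1}$, and we find \eqref{MG} again.

Our second main result concerns the state $\psi_L$ alone. Its density matrix on
$A_L$ commutes with $SU(2)$. According to the total spin $J$ of $A_L$, it has
the form $\bigoplus_J\frac{p_J}{2J+1}\,\mathrm{Id}_{2J+1}\otimes\sigma_J$, with
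probabilities $p_J$ and density matrices $\sigma_J$. Hence
\begin{equation}\label{tow}
\Ent_{A_L}(\psi_L)=\Ent_{\rm tow}+\sum_Jp_J\,\Ent(\sigma_J),\qquad
\Ent_{\rm tow}=\sum_Jp_J\log\frac{2J+1}{p_J}.
\end{equation}
In \cite{MG} the entanglement spectrum is predicted to contain the tower of
states of a rotor whose moment of inertia is of order $L^{d-1}\log L$. The next
result shows that $\Ent_{\rm tow}$ is the entropy of such a rotor, up to a
bounded error.

\begin{thm}\label{tC}
Assume $(d,s)\ne(2,\frac12)$. There exists $C=C(d)$ such that for
$L\ge L_0(d,s)$,
\begin{equation}\label{eC}
\big|\,\Ent_{\rm tow}-\log\big(s\,L^{d-1}\log L\big)\big|\le C .
\end{equation}
\end{thm}

The entropy inequalities behind these theorems hold for any compact group. They
also settle the case of states with short range correlations, where the
exponent $d-1$ is replaced by $d$.

\begin{thm}\label{tD}
Let a compact Lie group $G$ act on a quantum spin system on $\bZ^d$, $d\ge1$,
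by the same finite dimensional unitary representation at each site. Let
$\omega$ be a state invariant under the translations $\tau_x$, such that
\begin{equation}\label{sum}
\sum_{x\in\bZ^d}|\omega(a\,\tau_x(b))-\omega(a)\omega(b)|<\infty
\end{equation}
for all local observables $a,b$. Let $K$ be the stabilizer of $\omega$ in $G$,
and $\bar\omega$ the average of $\omega$ over $G$. Then as $\ell\to\infty$,
\begin{equation}\label{eD}
\Ent_{\Lambda_\ell}(\bar\omega)-\Ent_{\Lambda_\ell}(\omega)
=\tfrac12\dim(G/K)\log|\Lambda_\ell|+O(1).
\end{equation}
\end{thm}

\begin{rem}
i) Capizzi and Vitale \cite{CV} derived \eqref{eD} for the R\'enyi entropies of
matrix product states, and proposed extensions to mixed states and to higher
dimensions. For clustering states, Mazzoni, Capizzi and Piroli \cite{MCP}
proved the upper bound with leading coefficient $\frac12\dim G$ for $G=U(1)$
and $SU(2)$.

ii) We do not prove the whole expansion proposed in \cite{MG}. Our theorems
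give the contribution of symmetry restoration to the von Neumann entropy. They
do not evaluate $\Ent_A(\nu)$ itself, the constant term, or the R\'enyi
entropies.
\end{rem}

The method is to bound the asymmetry from both sides. The upper bound comes
from the heat kernel of the Casimir operator. It involves the fluctuations of a
charge $\sum f(x)S_x$, for any function $f$ equal to $1$ on $A$. The lower
bound comes from estimating the N\'eel direction. It involves the fluctuations
of $\sum w(x)N_x$, for any probability vector $w$ on $A$. The infrared bound of
\cite{DLS}, \cite{NP}, \cite{KLS1} controls the first by $(-\Delta)^{1/2}$ and
the second by $(-\Delta)^{-1/2}$. The two optimization problems are dual, and
so the bounds match.

The plan is as follows. Section \ref{s1} contains the two entropy inequalities
and the proof of Theorem \ref{tD}. In Section \ref{s2} we construct $f$ and
$w$, and compute the capacities quoted above. In Section \ref{s3} we extend the
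infrared bound to all ergodic ground states and prove Theorem \ref{tA}. Theorems
\ref{tB} and \ref{tC} are proved in Section \ref{s4}.

\smallskip
\noindent Notation: from Section \ref{s2} on, $c$ and $C$ denote positive
constants depending only on $d$, and $C_s$ may depend also on $s$. Functions on
the lattice are real, and $\|\cdot\|$ is their $\ell^2$-norm.

\section{Entanglement asymmetry for a compact Lie group}\label{s1}

In this Section we work with an arbitrary finite dimensional representation.
The upper bound is proved in Section \ref{s1.1} and the lower bound in Section
\ref{s1.2}. Theorem \ref{tD} follows in Section \ref{s1.3}.

Let $G$ be a compact Lie group and $K$ a closed subgroup. Set $M=G/K$ and
$D=\dim M$, and let $dy$ be the invariant probability measure on $M$. Let $U$
be a unitary representation of $G$ on a finite dimensional space $\mH$, and let
$\rho$ be a $K$-invariant density matrix on $\mH$. For $y=gK$ set
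$\rho_y=U_g\rho U_g^*$, and let $\bar\rho=\int_M\rho_y\,dy$. The asymmetry of
$\rho$ is
\begin{equation}\label{asym}
\mA(\rho)=\Ent(\bar\rho)-\Ent(\rho)=\int_M\Ent(\rho_y\|\bar\rho)\,dy,
\end{equation}
where $\Ent(\cdot\|\cdot)$ is the relative entropy.

We use three classical facts (cf. \cite{L1}, \cite{OP}). The relative entropy
does not increase under partial traces or measurements. The quantity
$\tr[\rho_1^{1/2}\rho_2^{1/2}]$ does not decrease under partial traces.
Finally, for a density matrix $\sigma$ and a self-adjoint $T$,
\begin{equation}\label{gibbs}
\Ent(\sigma)\le\tr[\sigma T]+\log\tr[e^{-T}].
\end{equation}

\subsection{The Casimir operator and an upper bound}\label{s1.1}

Fix an invariant scalar product on the Lie algebra of $G$, with orthonormal
basis $\{\xi_a\}$. Set $Q_a=-i\,dU(\xi_a)$. The Casimir operator
$\Cas=-\sum_a\xi_a^2$ is non-negative in every unitary representation, and
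commutes with $G$.

\begin{prop}\label{pup}
Let $\sigma$ be a density matrix on a finite dimensional space
$\mH\otimes\mH'$ whose partial trace over $\mH'$ is $\rho$. Let $Q'_a$ be
arbitrary self-adjoint operators on $\mH'$, and set
$\widetilde Q_a=Q_a\otimes1+1\otimes Q'_a$. Then
\begin{equation}\label{eup}
\mA(\rho)\le\frac D2\log\Big(1+\sum_a\tr[\sigma\widetilde Q_a^2]\Big)+C,
\end{equation}
where $C$ depends only on $G$, $K$ and the scalar product.
\end{prop}

\begin{proof}
Let $G$ act by conjugation on $\End(\mH)=\mH\otimes\mH^*$, equipped with the
Hilbert--Schmidt norm $\|\cdot\|_2$. Then $v=\rho^{1/2}$ is a $K$-invariant
unit vector. Let $\mathcal V$ be the span of its orbit, and set
$\Xi=\int_G|gv\rangle\langle gv|\,dg$. The partial trace of
$|gv\rangle\langle gv|$ over $\mH^*$ is $\rho_{gK}$. Thus by \eqref{asym},
\[
\mA(\rho)\le\int_G\Ent\big(|gv\rangle\langle gv|\,\big\|\,\Xi\big)\,dg=\Ent(\Xi).
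\]
The map which sends $v'\in\mathcal V$ to the function
$gK\mapsto\langle gv,v'\rangle$ is injective and equivariant. So $\mathcal V$
is isomorphic to a subrepresentation of $L^2(M)$. On $L^2(M)$, the operator
$\Cas$ is the Laplacian of the quotient metric. Hence
$\tr_{\mathcal V}[e^{-t\Cas}]\le Ct^{-D/2}$ for $0<t\le1$. Moreover
\[
W:=\tr[\Xi\Cas]=\langle v,\Cas v\rangle=\sum_a\|[Q_a,\rho^{1/2}]\|_2^2 .
\]
We apply \eqref{gibbs} on $\mathcal V$ with $T=t\Cas$ and $t=(1+W)^{-1}$. This
gives
\begin{equation}\label{W}
\mA(\rho)\le\tfrac D2\log(1+W)+C .
\end{equation}

It remains to bound $W$, which is a sum of Wigner--Yanase skew informations.
Fix $a$. The partial trace of
$\sigma(t)=e^{it\widetilde Q_a}\sigma e^{-it\widetilde Q_a}$ is
$\rho(t)=e^{itQ_a}\rho e^{-itQ_a}$. By the second fact recalled above,
\[
\|\rho(t)^{1/2}-\rho^{1/2}\|_2\le\|\sigma(t)^{1/2}-\sigma^{1/2}\|_2 .
\]
Dividing by $t$ and letting $t\to0$, we get
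\[
\|[Q_a,\rho^{1/2}]\|_2^2\le\|[\widetilde Q_a,\sigma^{1/2}]\|_2^2
=2\tr[\sigma\widetilde Q_a^2]-2\|\sigma^{1/4}\widetilde Q_a\sigma^{1/4}\|_2^2
\le2\tr[\sigma\widetilde Q_a^2].
\]
Together with \eqref{W}, this gives \eqref{eup}.
\end{proof}

\subsection{Estimators and a lower bound}\label{s1.2}

We embed $M$ smoothly in a Euclidean space $V$. The next inequality follows a
standard route in quantum estimation theory (cf. \cite{HW} for the circle). The
logarithmic loss function will allow us to absorb events of small probability.

\begin{prop}\label{plow}
Consider a measurement on $\mH$ with outcomes in $V$. Let $y\in M$ have law
$dy$, and let $Z$ be the outcome in the state $\rho_y$. Then for every
$\delta>0$,
\begin{equation}\label{elow}
\mA(\rho)\ge D\log\frac1\delta-(D+1)\,\bE\log\Big(1+\frac{|Z-y|}\delta\Big)-C,
\end{equation}
where $C$ depends only on the embedding. In particular, if
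$\bE|Z-y|^2\leq\delta^2$, then $\mA(\rho)\geq D\log(1/\delta)-C-(D+1)\log2$.
\end{prop}

\begin{proof}
Let $P$ be the law of $(y,Z)$ and $P'$ the product of its marginals. By
\eqref{asym} and monotonicity, $\mA(\rho)\ge\Ent(P\|P')$. By Jensen's
inequality,
\[
\Ent(P\|P')\ge\int\varphi\,dP-\log\int e^\varphi dP',\qquad
\varphi(y,z)=-(D+1)\log\Big(1+\frac{|z-y|}\delta\Big).
\]
A ball of radius $r$ in $V$ has $dy$-measure at most $Cr^D$. Hence for every
$z\in V$,
\[
\int_Me^{\varphi(y,z)}dy\le C\sum_{j\ge0}2^{-j(D+1)}(2^j\delta)^D\le C\delta^D .
\]
This proves \eqref{elow}. The last assertion follows from the concavity of the
logarithm.
\end{proof}

\subsection{Proof of Theorem \ref{tD}}\label{s1.3}

Let $\rho^{(\ell)}$ be the density matrix of $\omega$ on $\Lambda_\ell$. It is
$K$-invariant. We apply Proposition \ref{pup} with $\mH'=\mathbb C$ and
$Q_a'=-\omega(Q_a)$. By \eqref{sum} the variance of $Q_a$ is
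$O(|\Lambda_\ell|)$, and the upper bound in \eqref{eD} follows.

The stabilizers of the $\rho^{(r)}$ form a decreasing sequence of closed
subgroups of $G$. By translation invariance their intersection is $K$. In a
compact Lie group such a sequence is stationary, so we can fix $r$ such that
$\rho^{(r)}$ has stabilizer $K$. We identify $M$ with the orbit of $\rho^{(r)}$
in the space $V$ of self-adjoint observables on $\Lambda_r$.

Choose finitely many operators $P_i\ge0$ which span $V$ and have sum $1$. Then
choose $v_i\in V$ such that $\sum_i\tr[P_i\sigma]\,v_i=\sigma$ for all
$\sigma\in V$. We perform the measurement $\{P_i\}$, with outcomes $v_i$, on
each of $n=\lfloor\ell/r\rfloor^d$ disjoint translates of $\Lambda_r$ in
$\Lambda_\ell$. Let $Z$ be the mean of the outcomes.

In the state $\rho^{(\ell)}_y$, each outcome is bounded and has expectation
$y$. The covariance of two different outcomes is a finite sum of truncated
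correlations of $\omega$. The observables in these correlations are translates
of elements of a bounded subset of $V$ which does not depend on $y$. Expanding
them in a basis of $V$ and using \eqref{sum}, we get $\bE|Z-y|^2=O(1/n)$.
Proposition \ref{plow} now gives the lower bound in \eqref{eD}. \qed

\section{Capacities}\label{s2}

In this Section we treat $\bZ^d$ and $\bT_L$ together. Section \ref{s2.1}
provides the test functions for Propositions \ref{pup} and \ref{plow}. Section
\ref{s2.2} contains the examples.

\subsection{Equilibrium measures and cut-off functions}\label{s2.1}

Set $\hat f(k)=\sum_xf(x)e^{-ik\cdot x}$. Let $dk$ be the Haar probability
measure of the dual group, which is finite in the case of $\bT_L$. The symbol
of $-\Delta$ is $\var(k)=2\sum_j(1-\cos k_j)\asymp|k|^2$, for
$k\in[-\pi,\pi]^d$. Thus $\mE(f)=\int\var^{1/2}|\hat f|^2dk$. With
$\bpi=(\pi,\dots,\pi)$, set
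\begin{equation}\label{forms}
\mE^*(f)=\int_{k\ne0}\frac{|\hat f(k)|^2}{\var(k)^{1/2}}\,dk,\qquad
\mQ(f)=\int_{k\neq0}\Big(\frac{\var(k+\bpi)}{\var(k)}\Big)^{1/2}|\hat f(k)|^2dk .
\end{equation}
As $\var\le4d$, we have
\begin{equation}\label{triv}
\begin{gathered}
\mE(f)\le C\|f\|^2,\qquad \|f(\cdot+e_1)-f\|^2\le C\mE(f),\\
\mQ(f)\le C\mE^*(f),\qquad\|f\|^2\le C\mE^*(f).
\end{gathered}
\end{equation}
On $\bT_L$ the last inequality requires $\hat f(0)=0$.

Since $d\ge2$, we have $\int_{0<|k|\le r}|k|^{-1}dk\le Cr^{d-1}$ for all $r>0$,
uniformly in $L$. Let $w$ be a probability vector, so that $|\hat w|\le1$.
Splitting the integral at $r=\|w\|^{2/d}$, we get
\begin{equation}\label{hls}
\mE^*(w)\le C\|w\|^{2-2/d}\le C\|w\| .
\end{equation}

In the next lemma, either $A\subset\bZ^d$ is finite and non-empty,
$B=\emptyset$ and $\kappa=\capa(A)$, or $A,B\subset\bT_L$ are separated and
$\kappa=\capa(A,B)$. We write $f^\sharp(x)=(-1)^xf(x)$.

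\begin{lemma}\label{lcap}
{\rm i)} There are probability vectors $w_A$ on $A$ and $w_B$ on $B$, with
$w_B=0$ if $B=\emptyset$, such that $\mE^*(w_A-w_B)=1/\kappa$. Moreover
$c\le\kappa\le C|A|$.

{\rm ii)} There is a function $f$ of finite support such that
\begin{equation}\label{cut}
f|_A=1,\qquad f|_B=0,\qquad\sum_xf^\sharp(x)=0,\qquad\mQ(f^\sharp)\le C\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Write $-\Delta=2d(1-P)$, with $P$ the transition matrix of the simple random
walk. By the binomial series, $(1-P)^{1/2}=\sum_{j\ge1}c_j(1-P^j)$ with $c_j>0$
and $\sum c_j=1$. Hence there is an even summable function $q\ge0$ such that
\begin{equation}\label{markov}
((-\Delta)^{1/2}u)(x)=\sum_yq(x-y)\,(u(x)-u(y)).
\end{equation}
Thus $\mE(u)=\frac12\sum_{x,y}q(x-y)(u(x)-u(y))^2$, and truncating $u$ to
$[0,1]$ does not increase $\mE(u)$.

On $\bZ^d$ we complete the functions of finite support for the norm
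$\mE^{1/2}$. Point evaluations are continuous for this norm, because
$\var^{-1/2}$ is integrable. In both cases we get a minimizer $u$ with
$0\le u\le1$ and $\mE(u)=\kappa>0$.

Set $w=\kappa^{-1}(-\Delta)^{1/2}u$. By minimality, $w$ vanishes outside
$A\cup B$. By \eqref{markov}, $w\geq0$ on $A$ and $w\le0$ on $B$. From
$\mE(u)=\kappa\langle u,w\rangle$ we get $\sum_{x\in A}w(x)=1$. On the torus we
have also $\sum_xw(x)=0$. Hence $w=w_A-w_B$ with $w_A$, $w_B$ as stated, and
$\mE^*(w)=\kappa^{-2}\mE(u)=1/\kappa$. By \eqref{hls}, $1/\kappa\le C$. By
\eqref{triv}, $\kappa\le\mE(1_A)\le C|A|$. This proves i).

Let $v$ be a function of finite support with $v|_A=1$, $v|_B=0$ and
$\mE(v)\le2\kappa$. Set $\tilde v(x)=v(x+e_1)$ if $x+e_1\in A\cup B$, and
$\tilde v(x)=v(x)$ otherwise. By \eqref{triv}, $\|\tilde v-v\|^2\le C\kappa$,
and so $\mE(\tilde v)\le C\kappa$. No edge parallel to $e_1$ joins $A$ and $B$.
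Therefore $\tilde v(x)=\tilde v(x-e_1)=v(x)$ for $x\in A\cup B$, and the
function
\[
f(x)=\tfrac12\big(\tilde v(x)+\tilde v(x-e_1)\big)
\]
has the required values on $A$ and $B$. We have
$|\hat f(k)|=|\cos(k_1/2)|\,|\hat{\tilde v}(k)|$ and
$\var(k+\bpi)\ge4\cos^2(k_1/2)$. Hence $\sum f^\sharp=\hat f(\bpi)=0$, and
\[
\mQ(f^\sharp)=\int_{k\ne\bpi}\Big(\frac{\var(k)}{\var(k+\bpi)}\Big)^{1/2}
|\hat f(k)|^2dk\le\tfrac12\,\mE(\tilde v)\le C\kappa. \qedhere
\]
\end{proof}

\subsection{Examples}\label{s2.2}

On $\bZ^d$, the kernel of $(-\Delta)^{-1/2}$ is
$\Gamma(x)=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{t\Delta}(0,x)\,dt$. The usual
heat kernel bounds give $\Gamma(x)\asymp(1+|x|)^{1-d}$. In the proof of Lemma
\ref{lcap} we have $\Gamma*w_A=1/\kappa$ on $A$. Summing over $A$, we see that
$|A|/\kappa$ lies between the minimum and the maximum over $y\in A$ of
$\sum_{x\in A}\Gamma(x-y)$. This sum is of order $\ell$ for the cube
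$\Lambda_\ell$, and of order $\log\ell$ for a segment of length $\ell\geq2$ in
$\bZ^2$. The capacities are thus of order $\ell^{d-1}$ and $\ell/\log\ell$, as
used in Remark \ref{rA}.

On $\bT_L$, let $A=A_L$ and let $B$ be the slab considered after Theorem
\ref{tB}. A test function with gradient $O(1/L)$ and the inequality
$\mE(u)\le\|u\|\,\|\nabla u\|$ give $\kappa\le CL^{d-1}$. Let $w$ be the
difference of the uniform probability vectors on $A$ and $B$. For the minimizer
$u$, \eqref{hls} gives
$1=\langle u,w\rangle^2\le\kappa\,\mE^*(w)\le C\kappa L^{1-d}$. Hence
$\kappa\asymp L^{d-1}$.

Finally, $A_L$ and its complement are separated, since $d\ge2$. The only
admissible function is $1_{A_L}$, and its Fourier transform is a geometric sum.
We find
\begin{equation}\label{half}
\capa(A_L,A_L^c)=2L^{d-2}\sum_{0<j<L,\ j\text{ odd}}\frac1{\sin(\pi j/L)}
\asymp L^{d-1}\log L .
\end{equation}

\section{Ground states in infinite volume}\label{s3}

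The infrared bound is usually stated for $\psi_L$. We need it in symmetry
breaking states, which are not reflection positive. In Section \ref{s3.1} we
transfer Gaussian domination to every state of minimal energy per site. In
Section \ref{s3.2} we deduce the infrared bound and N\'eel order by the
argument of \cite{KLS1}. Minimizing states of the square lattice model are also
studied in \cite{Hub}, and we claim no priority for these auxiliary statements.
Section \ref{s3.3} describes the measurement, and Theorem \ref{tA} is proved in
Section \ref{s3.4}.

We write $N(f)=\sum_xf(x)N_x$ and $|N(f)|^2=\sum_aN^a(f)^2$, and likewise for
$S$. Thus $S(f)=N(f^\sharp)$. Let $w_\ell$ be the uniform probability vector on
$\Lambda_\ell$.

The ground states form a closed face of the simplex of states invariant under
the even translations. So the ergodic components of a ground state are ground
states. For an ergodic $\omega$, the mean ergodic theorem gives
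\begin{equation}\label{erg}
\lim_{\ell\to\infty}\omega(|N(w_\ell)|^2)=|m(\omega)|^2 .
\end{equation}
We refer to \cite[\S4.3]{BR} for these facts.

\subsection{Gaussian domination}\label{s3.1}

For $a\in\{1,2,3\}$ and a function $h$ of finite support, set
\begin{equation}\label{X}
X=N^a(-\Delta h),\qquad\chi=\langle h,-\Delta h\rangle .
\end{equation}
Gaussian domination at zero temperature (\cite{KLS1}, see also \cite{DLS})
states that for every $h:\bT_L\to\bR$ and every $b\in\bR$,
\begin{equation}\label{GD}
H_L-E_L\ge bX-\tfrac12b^2\chi .
\end{equation}
We use reflection positivity only through \eqref{GD}. In commutators with local
observables, we write $H$ for the Hamiltonian on $\bZ^d$ or on $\bT_L$.

\begin{lemma}\label{lGD}
Let $\omega$ be a ground state on $\bZ^d$, or the state $\psi_L$ on $\bT_L$.
Then
\begin{equation}\label{var}
\omega(X)=0,\qquad\omega(X^2)^2\le\tfrac14\,\chi\;\omega([X,[H,X]]).
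\end{equation}
\end{lemma}

\begin{proof}
We may assume $\chi>0$. Consider first $\bZ^d$. Fix an even $r$ so large that
the supports of the translates of $h$ by $r\bZ^d$ are at distance at least $5$
from each other. Let $h_1,\dots,h_n$ be those translates which are supported in
$\Lambda_L$ at distance at least $3$ from its complement. Let $X_1,\dots,X_n$
be the corresponding operators. They commute, and $n\sim(L/r)^d$ as
$L\to\infty$.

We identify $\bT_L$ with $\Lambda_L$, and regard $H_L$ as a local observable on
$\bZ^d$. As $\omega$ is a ground state,
\begin{equation}\label{on}
\omega(H_L)-E_L=o(n).
\end{equation}
For $\eta\in\{\pm1\}^n$, \eqref{GD} applied to $\sum\eta_jh_j$ gives
\begin{equation}\label{GDn}
H_L-E_L\ge b\sum_j\eta_jX_j-\tfrac12nb^2\chi .
\end{equation}
Take all $\eta_j=1$, apply $\omega$, divide by $n$ and let $L\to\infty$. We get
$b\,\omega(X)\le\frac12b^2\chi$ for all $b$. Hence $\omega(X)=0$.

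For the second assertion, we let a weak measurement choose the signs. For
$t\in\bR$, set
\[
T_\eta=\prod_{j=1}^n\frac{\cos(tX_j)+\eta_j\sin(tX_j)}{\sqrt2}.
\]
These operators are self-adjoint, and $\sum_\eta T_\eta^2=1$. Let $\Phi_t$ be
the local observable
\[
\Phi_t=\tfrac12\big(e^{itX}He^{-itX}+e^{-itX}He^{itX}\big)-H
=\tfrac12t^2[X,[H,X]]+O(t^4),
\]
and let $\Phi_{t,j}$ be its translate corresponding to $X_j$. Each edge meets
the support of at most one $X_j$. Therefore
\[
\sum_\eta T_\eta H_LT_\eta=H_L+\sum_j\Phi_{t,j},\qquad
\sum_\eta\eta_j\,T_\eta X_jT_\eta=X_j\sin(2tX_j).
\]
We multiply \eqref{GDn} on the left and on the right by $T_\eta$, sum over
$\eta$ and apply $\omega$. Dividing by $n$ and using \eqref{on}, we obtain
\begin{equation}\label{sin}
\omega(\Phi_t)\ge b\,\omega\big(X\sin(2tX)\big)-\tfrac12b^2\chi .
\end{equation}
Put $b=\beta t$, divide by $t^2$ and let $t\to0$. Then
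\[
\tfrac12\,\omega([X,[H,X]])\ge2\beta\,\omega(X^2)-\tfrac12\beta^2\chi .
\]
The choice $\beta=2\omega(X^2)/\chi$ gives \eqref{var}.

For $\psi_L$ we have $\omega(H_L)=E_L$, and the same argument applies with
$n=1$ and $L$ fixed.
\end{proof}

\subsection{The infrared bound and N\'eel order}\label{s3.2}

\begin{prop}\label{pIR}
{\rm i)} If $f:\bT_L\to\bR$ satisfies $\hat f(0)=0$, then
\begin{equation}\label{IRL}
\langle\psi_L,|N(f)|^2\psi_L\rangle\le Cs\,\mQ(f).
\end{equation}

{\rm ii)} Let $\omega$ be an ergodic ground state and $m=m(\omega)$. Then
$\omega(N_x)=m$ for all $x$, and for every $f$ of finite support,
\begin{equation}\label{IR}
\omega\big(|N(f)-\hat f(0)m|^2\big)\le Cs\,\mQ(f).
\end{equation}

{\rm iii)} If $(d,s)\ne(2,\frac12)$, then $|m(\omega)|\ge s/3$ for every
ergodic ground state $\omega$.
\end{prop}

\begin{proof}
Let $\tilde\omega$ be a state as in Lemma \ref{lGD} which is invariant under
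all translations, all permutations of the coordinates, and $SU(2)$. Set
$e_*=-\tilde\omega(S_0\cdot S_{e_1})$. Then $e_*\le s(s+1)$. Comparison with
the product N\'eel state gives $e_*\geq s^2$. The function
$x\mapsto\tilde\omega(N^3_0N^3_x)$ is real, even and positive definite. So it
is the Fourier transform of an even positive measure $\mu$, and
\begin{equation}\label{mu}
\tilde\omega(|N(f)|^2)=3\,\tilde\omega(N^3(f)^2)=3\int|\hat f|^2d\mu .
\end{equation}
For $X=N^3(f)$, the commutation relations give
\begin{equation}\label{dc}
[X,[H,X]]=-\sum_{\{x,y\}}(f(x)+f(y))^2\,(S^1_xS^1_y+S^2_xS^2_y).
\end{equation}
The expectation of \eqref{dc} in $\tilde\omega$ is
$\frac23e_*\int\var(k+\bpi)|\hat f|^2dk$. Thus \eqref{var} says that for
$\varphi=\var^2|\hat h|^2$,
\begin{equation}\label{phi}
\Big(\int\varphi\,d\mu\Big)^2\le\frac{e_*}6
\int_{k\neq0}\frac{\varphi(k)}{\var(k)}\,dk\int\varphi(k)\,\var(k+\bpi)\,dk .
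\end{equation}
Let now $\varphi\geq0$ be any even continuous function vanishing near $0$. We
approximate $\varphi^{1/2}/\var$ uniformly by real even trigonometric
polynomials $\hat h$, and find that \eqref{phi} still holds. We split $\varphi$
by an even partition of unity whose mesh tends to $0$, and apply \eqref{phi} to
each piece. We get
\begin{equation}\label{dens}
d\mu(k)\le\Big(\frac{e_*\,\var(k+\bpi)}{6\,\var(k)}\Big)^{1/2}dk
\qquad\text{on }\{k\ne0\}.
\end{equation}
The state $\psi_L$ has all the above symmetries, because $E_L$ is simple. Hence
\eqref{mu} and \eqref{dens} give i).

Let $\omega$ be an ergodic ground state. By the first equation of \eqref{var},
the function $x\mapsto\omega(N_x)$ is harmonic. It is also periodic, and so it
is the constant $m$. Let $\omega_1,\dots,\omega_{2d!}$ be the images of
$\omega$ under the permutations of the coordinates, followed or not by the
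translation by $e_1$. They are ergodic ground states with magnetizations
$m_j=\pm m$. We take for $\tilde\omega$ the $SU(2)$-average of their mean.

From \eqref{erg} and \eqref{mu} we get $3\mu(\{0\})=|m|^2$. Therefore
\[
\frac1{2d!}\sum_j\omega_j\big(|N(f)-\hat f(0)m_j|^2\big)
=\tilde\omega(|N(f)|^2)-\hat f(0)^2|m|^2=3\int_{k\ne0}|\hat f|^2d\mu .
\]
All terms on the left are non-negative, and $\omega$ is one of the $\omega_j$.
So ii) follows from \eqref{dens}.

Set $\gamma(k)=\frac1d\sum_j\cos k_j$. Then
$\int\gamma\,d\mu=\tilde\omega(N^3_0N^3_{e_1})=e_*/3$. By \eqref{dens},
\[
\frac{e_*}3\le\frac{|m|^2}3+\Big(\frac{e_*}6\Big)^{1/2}I_d,\qquad
I_d=\int\max(\gamma,0)\Big(\frac{1+\gamma}{1-\gamma}\Big)^{1/2}dk .
\]
The integrals $I_2\approx0.65$ and $I_3\approx0.35$ are evaluated in
\cite{KLS2}; we use $I_2<0.66$ and $I_3<0.36$. The integrand is a convex
function of $\gamma$, and $\gamma$ is the mean of $d$ independent identically
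distributed variables. So $I_{d+1}\le I_d$ by Jensen's inequality. Thus
$(3/2)^{1/2}I_d<\frac89s$ whenever $(d,s)\ne(2,\frac12)$. As $e_*\ge s^2$, we
conclude that
\[
|m|^2\ge e_*^{1/2}\big(e_*^{1/2}-(3/2)^{1/2}I_d\big)\ge s^2/9. \qedhere
\]
\end{proof}

\subsection{The coherent state measurement}\label{s3.3}

The components of $N(w)$ do not commute, and we measure them jointly. For
$\Omega\in\bS^2$, let $|\Omega\rangle$ be a unit eigenvector of $\Omega\cdot S$
with eigenvalue $s$. By \cite{L2},
\[
(2s+1)\int_{\bS^2}|\Omega\rangle\langle\Omega|\,d\Omega=1,\qquad
(2s+1)\int_{\bS^2}(s+1)\Omega^a\,|\Omega\rangle\langle\Omega|\,d\Omega=S^a .
\]
We perform this measurement at each site, with outcome $\Omega_x$. Set
\[
Y_x=(-1)^x(s+1)\Omega_x,\qquad Y(w)=\sum_xw(x)Y_x .
\]
In any state $\omega$, we have $\bE[Y_x\cdot Y_y]=\omega(N_x\cdot N_y)$ for
$x\ne y$. On the diagonal, $|Y_x|^2=(s+1)^2$ and $|N_x|^2=s(s+1)$. Hence
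\begin{equation}\label{Y}
\bE\,Y(w)=\omega(N(w)),\qquad\bE|Y(w)|^2=\omega(|N(w)|^2)+(s+1)\|w\|^2 .
\end{equation}
If $w\ne0$, then $Y(w)\neq0$ almost surely, and we set $n(w)=Y(w)/|Y(w)|$. For
non-zero vectors $p,p'\in\bR^3$ we will use the inequality
\begin{equation}\label{unit}
\Big|\frac p{|p|}-\frac{p'}{|p'|}\Big|\le\frac{2|p-p'|}{|p|}.
\end{equation}

\subsection{Proof of Theorem \ref{tA}}\label{s3.4}

We apply Section \ref{s1} with $G=SU(2)$, $K=U(1)$, $M=\bS^2\subset\bR^3$ and
$D=2$. Let $\rho$ be the density matrix of $\nu$ on $A$, so that
$\mA(\rho)=\Ent_A(\bar\nu)-\Ent_A(\nu)$. Let $\kappa=\capa(A)$, and let $f$ and
$w_A$ be given by Lemma \ref{lcap}.

By \eqref{cut} and \eqref{IR}, we have $\omega(|S(f)|^2)\le Cs\kappa$ for every
ergodic ground state $\omega$. The same bound then holds for $\nu$. Let
$\sigma$ be the density matrix of $\nu$ on the support of $f$. Since $f=1$ on
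$A$, we may take $\widetilde Q_a=S^a(f)$ in Proposition \ref{pup}. As
$s\kappa\ge c$, we get
\[
\mA(\rho)\le\log(s\kappa)+C .
\]

For $y\in\bS^2$, the matrix $\rho_y$ is the restriction of a mixture of ergodic
ground states with $m=|m|y$ and $|m|\ge\theta s$. In each of these states,
\eqref{Y}, \eqref{IR} and \eqref{triv} give
\[
\bE|Y(w_A)-m|^2\le Cs\,\mE^*(w_A)=Cs/\kappa .
\]
By \eqref{unit}, $\bE|n(w_A)-y|^2\le C/(\theta^2s\kappa)$. Proposition
\ref{plow} with $Z=n(w_A)$ yields
\[
\mA(\rho)\ge\log(s\kappa)+2\log\theta-C .
\]
We have proved \eqref{eA}.

Assume now $(d,s)\ne(2,\frac12)$. Let $\omega=\int\omega'\,dP(\omega')$ be the
ergodic decomposition of an $SU(2)$-invariant ground state. By Proposition
\ref{pIR}, $|m(\omega')|\ge s/3$. The rotations which take $m(\omega')$ to the
positive third axis form a coset of $U(1)$. Let $\nu_{\omega'}$ be the average
of the images of $\omega'$ under these rotations. It depends continuously on
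$\omega'$. Then $\nu=\int\nu_{\omega'}\,dP(\omega')$ is a $\frac13$-N\'eel
state, and $\bar\nu=\bar\omega=\omega$. This finishes the proof of Theorem
\ref{tA}. \qed

\section{The singlet ground state on the torus}\label{s4}

In this Section we assume $(d,s)\ne(2,\frac12)$, and set $m_0=s/3$.

A direction can be read off only where the staggered magnetization is not
small. An exceptional event of probability $p$ may cost $p\log L$ in
\eqref{elow}. We therefore need more than long range order, and in Section
\ref{s4.1} we show that $p=O(L^{1-d})$. Theorems \ref{tB} and \ref{tC} are then
proved in Sections \ref{s4.2} and \ref{s4.3}.

\subsection{Localization of the order parameter}\label{s4.1}

We start with a form of the infrared bound which holds for every vector.

\begin{lemma}\label{lop}
With the notation \eqref{X} on $\bT_L$, and with $\zeta$ the operator norm of
$[X,[H_L,X]]$, we have
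\begin{equation}\label{op}
X^2\le2\chi\,(H_L-E_L)+(\chi\zeta)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\chi>0$. For $\lambda\in\bR$, \eqref{GD} with $b=\lambda/\chi$
reads
\begin{equation}\label{sq}
X^2-(X-\lambda)^2\le2\chi\,(H_L-E_L).
\end{equation}
For $\tau>0$, set $G_\lambda=(\pi\tau)^{-1/4}\exp(-(X-\lambda)^2/2\tau)$. By
the spectral theorem,
\[
\int G_\lambda^2\,d\lambda=1,\qquad
\int(X-\lambda)^2G_\lambda^2\,d\lambda=\frac\tau2,\qquad
\int G_\lambda H_LG_\lambda\,d\lambda=\bE\big[e^{itX}H_Le^{-itX}\big],
\]
where $t$ is a centered Gaussian variable of variance $1/(2\tau)$. For the last
identity, note that both sides multiply the block of $H_L$ between the
eigenvalues $\alpha,\alpha'$ of $X$ by $e^{-(\alpha-\alpha')^2/4\tau}$. By
Taylor's formula, the last expectation is at most $H_L+\zeta/(4\tau)$.

We multiply \eqref{sq} on the left and on the right by $G_\lambda$, and
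integrate in $\lambda$. This gives
\[
X^2\le2\chi\,(H_L-E_L)+\frac{\chi\zeta}{2\tau}+\frac\tau2 .
\]
Minimizing in $\tau$, we get \eqref{op}.
\end{proof}

Let $\bar N=N(w_L)$ and $\bar Y=Y(w_L)$ be the averages over the whole torus,
and set $R=|\bar N|^2$.

\begin{prop}\label{ploc}
For $L$ large enough, in the state $\psi_L$,
\begin{equation}\label{loc}
\bP\big(|\bar Y|\le m_0/2\big)\le C_sL^{1-d}.
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi:\bR\to[0,1]$ be smooth with compact support, equal to $1$ on
$[0,\frac12m_0^2]$ and to $0$ on $[\frac34m_0^2,\infty)$. Set
$p_L=\|\varphi(R)\psi_L\|^2$. We first estimate the energy of
$\varphi(R)\psi_L$ by a double commutator, as in the construction of low-lying
states in \cite{KT}.

We have $R=L^{-2d}\sum_{x,y}N_x\cdot N_y$. The commutator of $R$ with one edge
term of $H_L$ is $L^{-2d}$ times a sum of $O(L^d)$ bounded terms, each
supported on at most three sites. Commuting once more and summing over the
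edges, we get $\|[R,[R,H_L]]\|\le C_sL^{-d}$. By Duhamel's formula,
\[
\|[e^{itR},[e^{it'R},H_L]]\|\le|tt'|\,\|[R,[R,H_L]]\| .
\]
Writing $\varphi(R)$ as a Fourier integral, we find a constant $C_1=C_1(d,s)$
such that
\begin{multline}\label{ims}
\langle\varphi(R)\psi_L,(H_L-E_L)\varphi(R)\psi_L\rangle\\
=\tfrac12\langle\psi_L,[\varphi(R),[H_L,\varphi(R)]]\psi_L\rangle\le C_1L^{-d}.
\end{multline}

We claim that for $L$ large enough,
\begin{equation}\label{pL}
p_L\le C_1L^{1-d}.
\end{equation}
Suppose that \eqref{pL} fails along a sequence $L\to\infty$. Let
$\langle\cdot\rangle_L$ be the state defined by the unit vector
$p_L^{-1/2}\varphi(R)\psi_L$. It is translation invariant, because $R$ commutes
with the translations. By \eqref{ims} and the choice of $\varphi$,
\begin{equation}\label{low}
\langle H_L-E_L\rangle_L\le1/L,\qquad\langle R\rangle_L\le\tfrac34m_0^2 .
\end{equation}
For $k\ne0$, let $f$ be $\cos(k\cdot x)$ or $\sin(k\cdot x)$. We apply
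\eqref{op} with $h=f/\var(k)$. Then $\chi\le L^d/\var(k)$, and
$\zeta\le C_sL^d$ by \eqref{dc}. As $\var(k)^{1/2}\ge c/L$, we get from
\eqref{low}
\[
\langle N^a(f)^2\rangle_L\le C_sL^d\,\var(k)^{-1/2}.
\]
We now expand $w_\ell$ in Fourier modes and use translation invariance. The
mode $k=0$ contributes $\langle R\rangle_L$. By \eqref{hls} and \eqref{low},
\[
\langle|N(w_\ell)|^2\rangle_L\le\langle R\rangle_L+C_s\,\mE^*(w_\ell)
\le\tfrac34m_0^2+C_s\ell^{-d/2}.
\]
Let $\omega$ be a limit point of the states $\langle\cdot\rangle_L$. It
satisfies the same bound for each $\ell$, and it is a ground state by
\eqref{low}. By Proposition \ref{pIR}, each of its ergodic components $\omega'$
satisfies $\omega'(|N(w_\ell)|^2)\ge|m(\omega')|^2\ge m_0^2$. For $\ell$ large
this is a contradiction, and \eqref{pL} follows.

It remains to pass from $R$ to $\bar Y$. Let $V$ be the isometry from the spin
space into $L^2((\bS^2)^{\bT_L})$ given by
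$(V\phi)(\Omega)=(2s+1)^{L^d/2}\langle\otimes_x\Omega_x|\phi\rangle$. We regard
$\bar Y^a$ as a multiplication operator. Since \eqref{Y} holds in every state,
\[
V^*\bar Y^aV=\bar N^a,\qquad V^*|\bar Y|^2V=R+(s+1)L^{-d}.
\]
Therefore
$\sum_a(\bar Y^aV-V\bar N^a)^*(\bar Y^aV-V\bar N^a)=(s+1)L^{-d}$. The operators
$\bar Y^a$ and $\bar N^a$ are bounded by $s+1$, and so
\[
\big\||\bar Y|^2V-VR\big\|\le C_sL^{-d/2}.
\]
Let $\Pi$ be the spectral projection of $R$ for $(\frac12m_0^2,\infty)$. Let
$\Pi'$ be the indicator of $\{|\bar Y|^2\le\frac14m_0^2\}$, and set
$T=\Pi'V\Pi$. Then
\[
\tfrac12m_0^2\|T\|\le\|TR\|\le\big\||\bar Y|^2T\big\|+C_sL^{-d/2}
\le\tfrac14m_0^2\|T\|+C_sL^{-d/2}.
\]
Hence $\|T\|\le C_sL^{-d/2}$. The probability in \eqref{loc} is
$\|\Pi'V\psi_L\|^2\le(\|T\|+p_L^{1/2})^2$, and we conclude by \eqref{pL}.
\end{proof}

\subsection{Proof of Theorem \ref{tB}}\label{s4.2}

Let $F$ be a direction measurement in $B$, and let $\rho_n$ be the density
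matrix of $\psi^F_n$ on $A$. We have $\psi^F_{gn}=U_g\psi^F_n$. Since
$A\cap B=\emptyset$, the integral $\int\rho_n\,dn$ is the density matrix of
$\psi_L$ on $A$. With $\rho=\rho_{(0,0,1)}$, we are thus in the setting of
Section \ref{s1}, and
\begin{equation}\label{AF}
\mA(\rho)=\Ent_A(\psi_L)-\Ent_A(\psi^F_n).
\end{equation}
Let $\kappa=\capa(A,B)$, and let $f$, $w_A$, $w_B$ be given by Lemma
\ref{lcap}.

The operator $|S(f)|^2$ is rotation invariant, so its expectation in $\psi^F_n$
does not depend on $n$. It commutes with $F_n$, because $f=0$ on $B$.
Integrating in $n$ and using \eqref{cut} and \eqref{IRL}, we get
\begin{equation}\label{Sf}
\langle\psi^F_n,|S(f)|^2\psi^F_n\rangle=\langle\psi_L,|S(f)|^2\psi_L\rangle
\le Cs\kappa .
\end{equation}
By Proposition \ref{pup}, $\mA(\rho)\le\log(s\kappa)+C$ for every $F$.

For the lower bound, consider the measurement in $B$ with outcome $y=n(w_B)$.
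It is a covariant positive operator valued measure on $\bS^2$. It is dominated
by its trace, which is a multiple of $dn$. So it has a density, and averaging
over $SU(2)$ gives a covariant version $F_n$ of this density. In $A$ we measure
$Z=n(w_A)$. The joint law of $(y,Z)$ in the state $\psi_L$ is then the one in
Proposition \ref{plow}. Set $\delta=(s\kappa)^{-1/2}$.

By \eqref{Y}, \eqref{IRL}, \eqref{triv} and Lemma \ref{lcap},
\begin{equation}\label{AB}
\bE|Y(w_A)-Y(w_B)|^2\le Cs\,\mE^*(w_A-w_B)=Cs^2\delta^2 .
\end{equation}
By \eqref{triv}, $\|w_A\|^2\le\|w_A-w_B\|^2\le C/\kappa$. We apply the
estimates leading to \eqref{AB} to $w_A-w_L$. With \eqref{hls}, they give
\begin{equation}\label{Abar}
\bE|Y(w_A)-\bar Y|^2\le Cs\,\mE^*(w_A)\le Cs\kappa^{-1/2}\le Cs^2\delta .
\end{equation}

Let $\mathcal B$ be the event $|Y(w_A)|<m_0/4$. From \eqref{loc}, \eqref{Abar}
and Chebyshev's inequality,
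\[
\bP(\mathcal B)\le C_sL^{1-d}+C\delta .
\]
Outside $\mathcal B$, \eqref{unit} gives $|Z-y|\le8m_0^{-1}|Y(w_A)-Y(w_B)|$.
Using \eqref{AB} outside $\mathcal B$ and $|Z-y|\le2$ on $\mathcal B$, we obtain
\[
\bE\log\Big(1+\frac{|Z-y|}\delta\Big)
\le C+\big(C_sL^{1-d}+C\delta\big)\log\Big(1+\frac2\delta\Big).
\]
We have $\delta\log(1+2/\delta)\le2$, and $\delta^{-2}\le CsL^d$ by Lemma
\ref{lcap}. So for $L\ge L_0(d,s)$, the right hand side is bounded by a
constant depending only on $d$. Now \eqref{elow} gives
$\mA(\rho)\ge\log(s\kappa)-C$. In view of \eqref{AF}, Theorem \ref{tB} is
proved. \qed

\subsection{The tower of states: proof of Theorem \ref{tC}}\label{s4.3}

We take $A=A_L$ and $B=A_L^c$ in Section \ref{s4.2}. Then $f=1_A$, and
$\kappa\asymp L^{d-1}\log L$ by \eqref{half}.

By \eqref{Sf}, $\sum_Jp_JJ(J+1)\le Cs\kappa$. The quantity $\Ent_{\rm tow}$ is
the entropy of the distribution in which each weight $p_J/(2J+1)$ is repeated
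$2J+1$ times. For $0<t\le1$, \eqref{gibbs} gives
\[
\Ent_{\rm tow}\le t\sum_Jp_JJ(J+1)+\log\sum_J(2J+1)e^{-tJ(J+1)}
\le Cts\kappa+\log\frac Ct .
\]
With $t=(1+s\kappa)^{-1}$, we get the upper bound in \eqref{eC}.

For the lower bound, by \eqref{tow}, \eqref{AF} and Theorem \ref{tB}, it is
enough to show that for every direction measurement,
\begin{equation}\label{last}
\Ent(\rho)\ge\sum_Jp_J\,\Ent(\sigma_J).
\end{equation}
A similar estimate is used in \cite{MCP}. Let $P_J$ be the projection onto
total spin $J$ in $A$. It commutes with $SU(2)$, so $\tr[\rho P_J]=p_J$. For
$p_J>0$, set $\rho^J=P_J\rho P_J/p_J$. The operators $P_J\rho P_J$ and
$\rho^{1/2}P_J\rho^{1/2}$ have the same non-zero eigenvalues, and the latter
add up to $\rho$. By the concavity of the entropy,
\[
\Ent(\rho)\ge\sum_Jp_J\,\Ent(\rho^J).
\]
Since $\rho$ commutes with $S^3(1_A)$, we can write
$\rho^J=\sum_{i=-J}^Jq_i\,|i\rangle\langle i|\otimes\sigma_{J,i}$. Here
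$|i\rangle$ are the weight vectors of the spin $J$ representation, $q_i$ are
probabilities, and $\sigma_{J,i}$ are density matrices. Averaging over $SU(2)$
gives $\sigma_J=\sum_iq_i\sigma_{J,i}$. Therefore
\[
\Ent(\sigma_J)\le\sum_iq_i\big(\Ent(\sigma_{J,i})-\log q_i\big)=\Ent(\rho^J).
\]
This proves \eqref{last}, and with it Theorem \ref{tC}. \qed

\end{document}
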